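\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}

\title{The direct extension theorem for fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the total space of a fibration is homotopy equivalent to the product of the fibre and the base, by an equivalence which need not respect the projection. We prove that the fibration is then fibre homotopy trivial, provided that the fibre and the base are finite complexes with finite fundamental groups or, more generally, virtually nilpotent finite complexes. Over such a base, a principal bundle with connected Lie structure group is therefore trivial as soon as its total space has the homotopy type of the product. This answers, for these bundles, a question raised by James in 1971. The theorem also holds for spaces with finitely many non-trivial homotopy groups, all finite. Ayoub's direct extension theorem is the case of classifying spaces of finite groups.
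\end{abstract}

\tableofcontents

\bigskip
\noindent NOTATIONS:
\begin{itemize}
\item Spaces have the homotopy type of CW complexes. Apart from mapping spaces, they are pointed and connected, and maps between them are pointed. Fibres, limits and pullbacks are meant in the homotopy sense.
\item $[X,Y]$: the set of pointed homotopy classes. $\Map(X,Y)$: the space of unpointed maps.
\item $\aut(X)$: the space of unpointed self-equivalences of $X$, pointed at the identity. $\aut_0(X)$: its identity component. $\ev$: evaluation at the base point.
\item $P_nX$: the $n$-th Postnikov section. $X$ is an \emph{$n$-type} if $X\simeq P_nX$, and is \emph{truncated} if it is an $n$-type for some $n$. It has \emph{finite type} if it has a CW model with finite skeleta.
\item $X$ is \emph{$\pi$-finite} if it is truncated with finite homotopy groups. Its \emph{order} is $|X|=\prod_k|\pi_kX|$.
\item $\Gamma/\ell$: the quotient of a group $\Gamma$ by the subgroup generated by the $\ell$-th powers.
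\end{itemize}

\section{Statement of the theorem}

Call a space \emph{virtually nilpotent} if it has a finite covering which is nilpotent and has finitely generated homotopy groups. Examples are the finite complexes with finite fundamental group, the connected Lie groups, the homogeneous spaces of compact connected Lie groups, and the $\pi$-finite spaces. A virtually nilpotent space has finite type, and its Postnikov sections are virtually nilpotent.

\begin{theorem}\label{main}
Let $F\xrightarrow{i}E\xrightarrow{p}B$ be a fibration with $F$ and $B$ virtually nilpotent. Suppose that $F$ and $B$ are finite complexes, or that $F$ is truncated. If $E$ is homotopy equivalent to $F\times B$, then the fibration is fibre homotopy trivial.
\end{theorem}

A fibre homotopy trivial bundle has a section, and a principal bundle with a section is trivial. Hence:

\begin{corollary}\label{principal}
Let $G$ be a connected Lie group and $B$ a virtually nilpotent finite complex. A principal $G$-bundle over $B$ is trivial if and only if its total space is homotopy equivalent to $G\times B$.
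\end{corollary}

The fibration is trivial exactly when $i$ has a left homotopy inverse $r$, because $(r,p)$ is then an equivalence over $B$. We shall prove the theorem in the following form.

\begin{theorem}\label{trunc}
Let $F\xrightarrow{i}E\xrightarrow{p}B$ be a fibration with $F$ and $B$ virtually nilpotent and truncated. If $E\simeq F\times B$, then $i$ has a left homotopy inverse.
\end{theorem}

This implies Theorem \ref{main}. Indeed, by Lemma \ref{exact} below, Theorem \ref{trunc} applies to $P_nF\to P_nE\to P_nB$, so $F\to P_nF$ extends over $E$ for every $n$. If $F$ is truncated we are done. If $F$ and $B$ are finite complexes, we may take the pair $(E,F)$ to be finite dimensional, and for large $n$ the extension lifts to $F$ relative to $F$.

For classifying spaces of finite groups, Theorem \ref{trunc} is the theorem of Ayoub \cite{Ay}: \emph{a normal subgroup $H$ of a finite group $G$ is a direct factor whenever $G\cong H\times G/H$}. We use this result to start an induction. Goldstein and Guralnick \cite{GG} extended it to finitely generated profinite groups. The analogue for finitely generated modules over a commutative noetherian ring is due to Miyata \cite{Mi}.

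In topology, James \cite{Ja} asked when a bundle whose total space has the homotopy type of the product must be trivial, and he settled some cases related to Stiefel manifolds by means of cohomology operations. Sphere bundles over spheres had been studied by James and Whitehead \cite{JW}. For generalized Bott towers, Choi, Masuda and Suh \cite{CMS} obtain triviality from the cohomology ring alone. We know of no earlier result for general fibres and bases, even simply connected ones.

Section 3 reduces Theorem \ref{trunc} to $\pi$-finite spaces, by means of Sullivan's Hasse principle \cite{Su}. In Sections 4 and 5 we rule out a $\pi$-finite counter-example of least order. The hypothesis $E\simeq F\times B$ is exploited by counting maps, in the spirit of Lov\'asz \cite{Lo}. The counts allow us to transfer a product decomposition of $E$ to ``averaging'' maps $F^m\to F$ and $B^m\to B$. Fitting's lemma and, as in \cite{Ay}, the choice of an indecomposable factor of extreme order then give a contradiction.

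\section{A few general results}

\subsection{Postnikov invariants and families of self-equivalences}

Let $n\geq2$. For an $n$-type $X$ we write $X'=P_{n-1}X$, and we let $\kappa_X\in H^{n+1}(X';\pi_nX)$ be the last Postnikov invariant. We use two standard facts of obstruction theory with local coefficients (see \cite{Ba}). In both, $X$ and $Y$ are $n$-types.
\begin{itemize}
\item[(P1)] A map $f:X'\to Y'$ and a homomorphism $\varphi:\pi_nX\to\pi_nY$, equivariant along $\pi_1f$, are induced by a map $X\to Y$ if and only if $f^*\kappa_Y=\varphi_*\kappa_X$.
\item[(P2)] If $X\to X_1$ has fibre $K(\pi,n)$, then $\Map(X_1,Y)\to\Map(X,Y)$ is an equivalence onto the union of the components consisting of maps which kill the image of $\pi$ in $\pi_nX$.
\end{itemize}

For any spaces $X$, $Y$ and a map $H:X\to\aut(Y)$, put
\[\overline H=(\ev\circ H)_*:\pi_*X\to\pi_*Y.\]
The image of $\overline H$ is central. If $w:X\to Y$ is another map, then $x\mapsto H(x)(w(x))$ induces $\overline H+w_*$. We use additive notation for such sums in degree one as well. We often denote a map and its effect on homotopy groups by the same letter.

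\subsection{The homotopy groups of the fibration}

\begin{lemma}\label{exact}
Let $F\to E\to B$ be a fibration with $F$, $B$ virtually nilpotent and $E\simeq F\times B$. For all $k,\ell\geq1$ the sequences
\[1\to\pi_kF\to\pi_kE\to\pi_kB\to1,\qquad 1\to\pi_kF/\ell\to\pi_kE/\ell\to\pi_kB/\ell\to1\]
are exact.
\end{lemma}

\begin{proof}
Let $I$ be the image of $\pi_kF$ in $\pi_kE$, and $J$ the image of $\pi_kE$ in $\pi_kB$. We have $|J/\ell|\leq|\pi_kB/\ell|$: for $k=1$ because $J=\pi_1B$, and for $k\geq 2$ because $\pi_kB$ is finitely generated abelian. Thus
\[|\pi_kF/\ell|\cdot|\pi_kB/\ell|=|\pi_kE/\ell|\leq|I/\ell|\cdot|J/\ell|\leq|I/\ell|\cdot|\pi_kB/\ell|.\]
So the surjection $\pi_kF/\ell\to I/\ell$ is bijective for all $\ell$. As $\pi_kF$ is residually finite, it injects into $\pi_kE$. This holds for all $k$, so the first sequence is exact. The second is right exact, and comparing orders shows that it is exact.
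\end{proof}

\subsection{Indecomposable $\pi$-finite spaces}

A $\pi$-finite space is \emph{indecomposable} if it is not contractible and is not equivalent to a product of two non-contractible spaces. Every $\pi$-finite space is a finite product of indecomposable ones. For a map $\nu:X^m\to Y$, we denote by $\nu_j$ its restriction to the $j$-th factor and by $\nu\Delta$ its restriction to the diagonal. Here is the version of Fitting's lemma that we need.

\begin{lemma}\label{fitting}
Let $X$ be $\pi$-finite and indecomposable, and let $\nu:X^m\to X$ be a map such that $\nu\Delta$ is an equivalence. Then some $\nu_j$ is an equivalence.
\end{lemma}

\begin{proof}
We may assume $\nu\Delta\simeq\id$. First let $m=2$. Define $\nu^{(1)}=\nu$ and $\nu^{(N+1)}(x,y)=\nu(\nu^{(N)}(x,y),y)$. Then $\nu^{(N)}\Delta\simeq\id$ and $\nu^{(N)}_1=(\nu_1)^N$. Choose $N$ such that $e=\nu^{(N)}_1$ is idempotent on $\pi_*X$, and put $e'=\nu^{(N)}_2$. On each homotopy group, $e$ and $e'$ have commuting images and $e(a)e'(a)=a$. It follows that they are the projections of a direct decomposition. Hence $X$ is equivalent to the product of the mapping telescopes of $e$ and $e'$, and one of these is contractible.

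If $e$ is the identity on $\pi_*X$, then $\nu_1$ is an equivalence. Otherwise $\nu_1$ is nilpotent on $\pi_*X$. In that case $\nu_2(a)=1$ gives $\nu_1(a)=a$, so $a=1$, and $\nu_2$ is an equivalence.

For $m>2$, apply this to $\nu(x,y,\dots,y)$. If $\nu_1$ is not an equivalence, the induction hypothesis applies to $\nu(*,x_2,\dots,x_m)$.
\end{proof}

\section{Reduction to a special case of the theorem}

In this section we assume Theorem \ref{trunc} for $\pi$-finite spaces, and deduce it in general. Let $F\to E\to B$ be as in that theorem.

\subsection{Maps to $\pi$-finite spaces}

\begin{proposition}\label{approx}
Every map $u:F\to T$ with $T$ $\pi$-finite extends over $E$.
\end{proposition}

\begin{proof}
We use induction on an integer $n\geq0$ such that $\pi_kF$ and $\pi_kB$ are finite for $k>n$. The case $n=0$ is our assumption. Let $n\geq1$, and let $X$ be one of $F$, $E$, $B$, $T$. Put $S=P_nX$, and let $S\to S_\ell$ be the universal map to an $n$-type whose $n$-th homotopy group has exponent dividing $\ell$. It replaces $\pi_n$ by $\pi_n/\ell$ and leaves the lower groups unchanged. This construction is functorial and preserves products. Order the integers $\ell$ by divisibility.

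Every homomorphism from $\pi_1S$ to a finite group factors through some $\pi_1S_\ell$. Moreover
\[\colim_\ell H^*(S_\ell;M)=H^*(S;M)\]
for finite local coefficients $M$. For $n=1$ this is the goodness of finitely generated virtually nilpotent groups \cite[I, \S2.6]{Se}. For $n\geq2$ it follows, by the Serre spectral sequence over $P_{n-1}X$, from the same statement for $K(\pi_nX,n)$ \cite[\S6]{AM}. Induction on the Postnikov tower of the fibre now gives:
\begin{itemize}
\item[$(*)$] for a fibration over some $S_{\ell_0}$ whose fibres are finite disjoint unions of $\pi$-finite spaces, the space of sections over $S$ is the colimit of the spaces of sections over the $S_\ell$.
\end{itemize}

The fibre $\Phi_X$ of $X\to S$ is $\pi$-finite, and so is $B\aut(\Phi_X)$. By $(*)$, the fibration $X\to S$ is pulled back from a fibration $X_\ell\to S_\ell$ for all sufficiently divisible $\ell$. The map $X\to X_\ell$ is reduction modulo $\ell$ on $\pi_n$ and is bijective on the other homotopy groups. We may take $T_\ell=T$ and, using the given equivalence, $E_\ell=F_\ell\times B_\ell$.

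A map $X\to Y$ between two of our spaces, covering the induced map of $n$-th Postnikov sections, is a section of a fibration over $S$ with fibre $\Map(\Phi_X,\Phi_Y)$. This fibration is pulled back from $S_\ell$. By $(*)$ the map descends to $X_\ell\to Y_\ell$ for sufficiently divisible $\ell$, and the same is true of homotopies. Choose $\ell$ so that $i$, $p$, $u$ and the null-homotopy of $pi$ all descend. By Lemma \ref{exact}, $F_\ell\to E_\ell\to B_\ell$ is a fibre sequence. Its terms are virtually nilpotent, with finite $\pi_k$ for $k\geq n$. By induction $F_\ell\to T$ extends over $E_\ell$, and so $u$ extends over $E$.
\end{proof}

\subsection{Descent from the profinite completion}

Let $X$ be truncated and virtually nilpotent. Choose a finite quotient $Q$ of $\pi_1X$ such that the fibre of $X\to BQ$ is nilpotent. Replacing this fibre, fibrewise, by the product of its completions at all primes gives the profinite completion $X\to\widehat X$. We use the following standard properties \cite{BK,MP,Su}.
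\begin{itemize}
\item The map $X\to\widehat X$ induces profinite completion on homotopy groups. Among maps of simply connected spaces this property characterizes it.
\item The space $\widehat X$ is the limit of a tower of $\pi$-finite spaces.
\item Restriction $\Map(\widehat X,\widehat X)\to\Map(X,\widehat X)$ is an equivalence.
\end{itemize}
For nilpotent $X$ the next lemma is Sullivan's Hasse principle, together with the usual description of completed function spaces \cite{Su,MP}. We recall the argument to show that $Q$ does no harm.

\begin{lemma}\label{hasse}
If $Y$ has finite type, then $\Map(Y,X)\to\Map(Y,\widehat X)$ is injective on components and induces profinite completion on all homotopy groups, at every base point.
\end{lemma}

\begin{proof}
Both spaces fibre over $\Map(Y,BQ)$, which has finite homotopy groups. It suffices to compare the spaces of lifts of a given map $Y\to BQ$. Refine the Postnikov tower of $X$ by the lower central series of the action of the kernel of $\pi_1X\to Q$. This gives a finite tower $X_t$ over $BQ$ in which each stage is fibrewise principal, with fibre $K(M,k)$ for a finitely generated $\Z[Q]$-module $M$. The space $\widehat X$ has a corresponding tower with the modules $M\otimes\widehat\Z$.

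Let $L_t$ be the space of lifts to $X_t$. It is the fibre of a map from $L_{t-1}$ to a space with homotopy groups $H^*(Y;M)$. These groups are finitely generated, and $H^*(Y;M\otimes\widehat\Z)=H^*(Y;M)\otimes\widehat\Z$. Profinite completion is exact on finitely generated nilpotent groups. By induction and the five lemma, the homotopy groups of $L_t$ are finitely generated nilpotent, and those of the corresponding space for $\widehat X$ are their completions. The components of $L_t$ above a given component of $L_{t-1}$, if there are any, form a torsor under the cokernel of $\pi_1L_{t-1}\to H^k(Y;M)$. This cokernel embeds in its completion, which gives injectivity on components.
\end{proof}

We now complete the reduction. Write $\widehat F$ as the limit of a tower of $\pi$-finite spaces $T_s$. The space of extensions of $F\to T_s$ over $E$ has finitely many components, and it is non-empty by Proposition \ref{approx}. The limit of these spaces is therefore non-empty: $F\to\widehat F$ extends to a map $E\to\widehat F$.

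This map trivializes the fibrewise completion of $p$. In other words, if $B\to B\aut(F)$ classifies $p$, its composite with $B\aut(F)\to B\aut(\widehat F)$ is null. By Lemma \ref{hasse} with $X=Y=F$, the map $\aut(F)\to\aut(\widehat F)$ is injective on components. So the classifying map lifts to $B\aut_0(F)$, and this lift becomes null in $B\aut_0(\widehat F)$. The same lemma shows that $B\aut_0(\widehat F)$ is the profinite completion of the truncated, simply connected space of finite type $B\aut_0(F)$. A last application, with $X=B\aut_0(F)$ and $Y=B$, shows that the lift is null. Hence $p$ is trivial.

\section{Lemmas on a minimal counter-example}

It remains to prove Theorem \ref{trunc} for $\pi$-finite spaces. Suppose that it fails, and let $F\xrightarrow{i}E\xrightarrow{p}B$ be a counter-example with $|E|$ minimal. Let $n$ be the largest integer with $\pi_nE\neq1$. By Ayoub's theorem, $n\geq2$.

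By Lemma \ref{exact} and minimality, $F'\to E'\to B'$ is a trivial fibration. We identify $E'$ with $F'\times B'$ over $B'$, and denote its points by $(x,y)$. We obtain a map
\[q:E\to E'\times_{B'}B=F'\times B\]
over $B$. It has fibre $K(\pi_nF,n)$ and is onto on homotopy groups.

Decompose $F$ and $B$ into indecomposable factors. Through the equivalence $E\simeq F\times B$ this gives a decomposition $E=E_1\times\dots\times E_m$, which has no known relation to $i$ and $p$. Let $\mu:E^m\to E$ be the map which takes its $j$-th coordinate from its $j$-th argument. Then $\mu\Delta=\id$, and $e_j=\mu_j$ is the projection onto $E_j$.

\subsection{Extending families from the fibre}

Let $\alpha:\pi_nF\to A$ be the projection onto the group of $\pi_1F$-coinvariants, and put $c=\alpha_*\kappa_F\in H^{n+1}(F';A)$.

\begin{lemma}\label{linear}
There are a $\pi_1E$-invariant homomorphism $\rho:\pi_nE\to A$ extending $\alpha$, finitely many maps $f_s:E'\to F'$, and integers $n_s$, such that the class $\tilde c=\rho_*\kappa_E$ satisfies
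\[\tilde c=\sum_sn_sf_s^*c,\]
and such that $\sum_sn_s[f_s|_{F'}]=[\id]$ in the free abelian group on $[F',F']$.
\end{lemma}

\begin{proof}
For a space $Y$, let $U(Y)\subseteq H^{n+1}(Y;A)$ be generated by the classes $f^*c$ with $f:Y\to F'$. For a $\pi$-finite $n$-type $X$, let $D(X)$ be the finite group of $\pi_1X$-invariant homomorphisms $\varphi:\pi_nX\to A$ with $\varphi_*\kappa_X\in U(X')$. By (P1), $D$ is a contravariant homotopy functor. The group $D(F)\oplus D(B)$ embeds in $D(F\times B)\cong D(E)$, so $|D(E)|\geq|D(F)|\,|D(B)|$.

An element of the kernel of $i^*:D(E)\to D(F)$ has the form $\psi p$, where $\psi$ is invariant and the pullback of $\psi_*\kappa_B$ to $E'$ lies in $U(E')$. Restricting to $*\times B'$ shows that $\psi\in D(B)$. So this kernel has at most $|D(B)|$ elements, and $i^*$ is onto. Let $\rho$ be a preimage of $\alpha\in D(F)$.

Write $\tilde c=\sum n_sf_s^*c$, and put $f_s^0(x,y)=f_s(x,*)$ and $\mathrm{pr}(x,y)=x$. Since $\tilde c$ restricts to $c$ on $F'$,
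\[\tilde c=\mathrm{pr}^*c+\sum_s n_s\big(f_s^*c-(f_s^0)^*c\big).\]
This new expression has both properties.
\end{proof}

We fix these data from now on.

\begin{lemma}\label{extend}
To each map $H:F\to\aut(B)$ one can attach a map $H^+:E\to\aut(B)$ so that:
\begin{enumerate}
\item the image of $\overline{H^+}$ is contained in the image of $\overline H$;
\item $\overline{H^+}$ agrees with $\overline H$ on $\pi_nF$;
\item if $\sum_j\overline{H_j}=0$, then $\sum_j\overline{H_j^+}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $Z=\aut_0(B)$ is an $n$-type and a loop space. So $\pi_1Z$ acts trivially on $\pi_nZ$, and $\kappa_Z$ is primitive. Thus $H$ induces $M\alpha$ on $\pi_n$ for a unique $M:A\to\pi_nZ$, and $H'^*\kappa_Z=M_*c$. The pointwise product $\prod_s(H'f_s)^{n_s}:E'\to Z'$, taken in any order, pulls $\kappa_Z$ back to $M_*\tilde c=(M\rho)_*\kappa_E$. By (P1) it is induced by a map $H^+:E\to Z$ which gives $M\rho$ on $\pi_n$. Then $\overline{H^+}$ equals $\sum n_s\overline Hf_s$ in degrees less than $n$, and equals $\ev_*M\rho$ in degree $n$. The three assertions follow, since $\alpha$ is onto.
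\end{proof}

\subsection{Lifting families from the base}

\begin{lemma}\label{lift}
Let $u:Y_0\to Y$ be a map between spaces of finite type, and let $H:Y\to\aut(B)$ be such that $\ev\circ H\circ u$ is null. There is a map $\widetilde H:Y\to\aut(E)$ such that $\ev\circ\widetilde H\circ u$ is null, and such that $y\mapsto p\circ\widetilde H(y)$ and $y\mapsto H(y)\circ p$ are homotopic as pointed maps $Y\to\Map(E,B)$.
\end{lemma}

\begin{proof}
Point $\Map(E,B)$ at $p$. The fibre $\aut_B(E)$ of $\aut(E)\to\Map(E,B)$ is the space of sections of the bundle of groups $b\mapsto\aut(F_b)$. Let $R$ be the fibre of the restriction map $\aut_B(E)\to\aut(F)$.

The spaces $\aut(E)$, $\Map(E,B)$, $\aut_B(E)$ and $\aut(F)$ have evaluation maps to $E$, $B$, $F$ and $F$ respectively. If $\mathcal X$ is one of them, let $\langle\mathcal X\rangle$ be the set of components of the space of pairs consisting of a pointed map $Y\to\mathcal X$ and a pointed null-homotopy of its evaluation on $Y_0$. These sets are finite, and all except $\langle\Map(E,B)\rangle$ are groups. There are exact sequences
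\[\langle\aut_BE\rangle\to\langle\aut E\rangle\xrightarrow{a}\langle\Map(E,B)\rangle,\qquad[Y,R]\to\langle\aut_BE\rangle\xrightarrow{b}\langle\aut F\rangle.\]
The map $a$ is an orbit map, so its non-empty fibres are cosets of the image of $\langle\aut_BE\rangle$. Therefore
\begin{equation}\label{count}
|\langle\aut E\rangle|\leq|[Y,R]|\cdot|\langle\aut F\rangle|\cdot|\langle\Map(E,B)\rangle|,
\end{equation}
and equality forces $a$ and $b$ to be onto. The lemma follows from the surjectivity of $a$.

For the product fibration $F\times B\to B$, both underlying fibre sequences split and \eqref{count} is an equality. Its first factor is then $|[Y\wedge B,\aut F]|$. We compare the terms of \eqref{count} for $p$ with those for the product. The left sides agree because $E\simeq F\times B$, and the middle factors are identical. The last factors agree because, by (P2), the components of the projections in $\Map(E,B)$ and in $\Map(F\times B,B)$ are both equivalent to that in $\Map(F'\times B,B)$, compatibly with evaluation. So equality holds for $p$ as soon as
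\begin{equation}\label{untwist}
|[Y,R]|=|[Y\wedge B,\aut F]|.
\end{equation}

For $d\geq1$ let $C^d_b$ be the $d$-connected cover of $\aut(F_b)$. These spaces form a bundle $C^d$ of pointed spaces over $B$. We show by descending induction that it is trivial. For $d\geq n$ its fibres are contractible.

Suppose that $C^d$ is trivial and that $Y$ is $(d-1)$-connected. The set $[Y,R]$ consists of the classes of sections of the bundle $(\aut F_b)_b$ over $Y\times B$ which equal the identity on $Y\vee B$. The pair $(Y\times B,Y\vee B)$ has a model with no relative cells of dimension at most $d$. So these sections, and the homotopies between them, lift uniquely to $C^d$. Since $C^d$ is trivial, \eqref{untwist} holds, and $a$ and $b$ are onto for every such $Y$.

If $d\geq2$, take $Y=C^{d-1}_*$ and $Y_0=*$. The surjectivity of $b$ lifts $C^{d-1}_*\to\aut(F)$ to $\aut_B(E)$. This gives a fibrewise pointed map $B\times C^{d-1}_*\to C^{d-1}$ which is an equivalence over the base point. So $C^{d-1}$ is trivial. When the induction reaches $d=1$, we find that $a$ is onto for every connected $Y$.
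\end{proof}

\subsection{The projections $e_j$ seen from the fibre}

Our aim is to show that the map $p\mu:F^m\to B$ comes from a family of self-equivalences of $B$. The main work is in the top degree.

\begin{lemma}\label{top}
For each $j$ there is a map $H:F\to\aut(B)$ with $\overline H=pe_ji$ on $\pi_nF$.
\end{lemma}

\begin{proof}
\emph{Step 1: a twisted solution.} The endomorphism $e_j$ of $\pi_nE$ is $\pi_1E$-linear, so $pe_j:\pi_nE\to\pi_nB$ is equivariant along $\pi_1p$. Its restriction to $\pi_nF$ is thus $\pi_1F$-invariant and equals $M\alpha$ for some $M:A\to\pi_nB$. Since $\rho$ is invariant, $M$ takes its values in the $\pi_1B$-invariants. Hence $pe_j=\psi p+M\rho$ on $\pi_nE$, for a $\pi_1B$-linear endomorphism $\psi$ of $\pi_nB$.

Let $T=F'\times F'\times B'$, with coordinates $(x,x',y)$. Let $V$ be the finite group $H^{n+1}(T;\pi_nB)$, where the local system comes from the coordinate $y$. We write pullbacks of classes by substituting variables. Let $\G$ be the set of homotopy classes of maps $g:T\to B'$ such that:
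\begin{itemize}
\item the restriction of $g$ to $\{x=x'\}$ is homotopic to the projection $y$;
\item $\pi_1T$ acts on $\pi_nB$ through $g$ as it does through $y$.
\end{itemize}
The maps $\hat g(x,x',y)=(x,x',g(x,x',y))$ are self-equivalences of $T$. Under their composition $\G$ is a finite group, and it acts on $V$. Put $o(g)=g^*\kappa_B-\kappa_B(y)\in V$. Then
\begin{equation}\label{cocycle}
o(g_1g_2)=\hat g_2^*\,o(g_1)+o(g_2).
\end{equation}

Let $\lambda:E\times E\to E$ take the $E_j$-coordinate from the first argument and the other coordinates from the second. Put
\[h(x,x',y)=p'\lambda'\big((x,y),(x',y)\big).\]
We claim that $h\in\G$. The first condition is clear. For the second, let $\gamma,\gamma'\in\pi_1E$ have the same image in $\pi_1B$. The element $\lambda(\gamma,\gamma')$ acts on the image of $e_j$ as $\gamma$ does, and on the image of $1-e_j$ as $\gamma'$ does. So it acts on the quotient $\pi_nB$ as $p(\gamma)$ does.

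On $\pi_n$, the map $p\lambda$ sends $(v,v')$ to $(\psi p+M\rho)v+(p-\psi p-M\rho)v'$. By (P1),
\[o(h)=M\tilde c(x,y)-M\tilde c(x',y).\]
We shall find $g\in\G$ for which $o(g)$ is the following class, which does not involve $y$:
\[v_0=Mc(x)-Mc(x').\]

\emph{Step 2: a filtration of $V$.} For $d\geq1$, consider the classes $w(x_1,\dots,x_d,x',y)$ in $H^{n+1}((F')^d\times F'\times B';\pi_nB)$ which vanish on each of the $d$ faces $\{x_l=x'\}$. Let $V_d\subseteq V$ consist of their restrictions $w(x,\dots,x,x',y)$. Then $v_0\in V_1$ and $V_{d+1}\subseteq V_d$.

The faces are the images of commuting retractions, so such a class $w$ comes from the cohomology relative to their union. Over $F'\times B'$, this pair is a bundle whose fibre is $(F')^d$ relative to its fat wedge, and the fibre has no cohomology in degrees less than $d$. Hence $V_d=0$ for $d>n+1$.

For $g\in\G$ and $w$ as above, the class
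\[w\big(x_1,\dots,x_d,x',g(x_{d+1},x',y)\big)-w(x_1,\dots,x_d,x',y)\]
vanishes on all $d+1$ faces. Thus
\begin{equation}\label{unip}
(\hat g^*-1)V_d\subseteq V_{d+1}.
\end{equation}
By \eqref{cocycle} and \eqref{unip}, $W_d=(o(\G)\cap V_d)+V_{d+1}$ is a subgroup of $V_d$. For $g_1,g_2\in\G$ we have $o(g_1)-o(g_2)=\hat g_2^*\,o(g_1g_2^{-1})$. Consequently:
\begin{itemize}
\item[$(\dagger)$] for fixed $g_2$, the differences $o(g_1)-o(g_2)$ which lie in $V_d$ represent exactly the elements of $W_d/V_{d+1}$.
\end{itemize}

For $f:E'\to F'$, define $f^\natural:T\to T$ by $f^\natural(x,x',y)=(f(x,y),f(x',y),y)$. The operator $(f^\natural)^*$ preserves each $V_d$. If $g\in\G$, then $g\circ f^\natural\in\G$ and $o(g\circ f^\natural)=(f^\natural)^*o(g)$. So this operator also preserves each $W_d$. Put
\[\Phi=\sum_sn_s(f_s^\natural)^*:V\to V.\]
The first assertion of Lemma \ref{linear} gives $\Phi v_0=o(h)$. The maps $f_s^\natural$ lie over $B'$, and by the second assertion $\Phi$ acts as the identity on the $E_2$-term of the Serre spectral sequence of $T\to B'$. So $\Phi$ is bijective. Since $V$ is finite, $\Phi^{-1}W_d=W_d$.

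\emph{Step 3: successive approximation.} We show that for each $d$ there is $g\in\G$ with $o(g)-v_0\in V_d$. For $d=1$ take the identity element. Suppose that $o(g)=v_0+\varepsilon$ with $\varepsilon\in V_d$.

Introduce a further parameter $t\in B'$. The definitions of $\G$, $o$ and $V_d$, and the formulas \eqref{cocycle} and \eqref{unip}, apply without change to maps and classes depending on $(x,x',t,y)$; the group acts on $y$ and leaves $t$ fixed. In this setting, let
\[g_s(x,x',t,y)=g\big(f_s(x,t),f_s(x',t),y\big).\]
Then
\[o(g_s)=v_0\big(f_s(x,t),f_s(x',t)\big)+\varepsilon\big(f_s(x,t),f_s(x',t),y\big).\]
The first term does not involve $y$, so the whole group fixes it. The second has filtration $d$. By \eqref{cocycle} and \eqref{unip}, $o(\prod_s g_s^{n_s})$ is congruent to $\sum_s n_so(g_s)$ modulo filtration $d+1$. Setting $t=y$ in this product, we obtain $g^\sharp\in\G$ with
\[o(g^\sharp)\equiv\Phi v_0+\Phi\varepsilon=o(h)+\Phi\varepsilon\pmod{V_{d+1}}.\]
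By $(\dagger)$, $\Phi\varepsilon\in W_d$, and so $\varepsilon\in W_d$. By $(\dagger)$ again there is $g_1\in\G$ with $o(g_1)\equiv o(g)-\varepsilon=v_0$ modulo $V_{d+1}$. This completes the induction.

\emph{Step 4: conclusion.} Taking $d>n+1$ gives $g$ with $o(g)=v_0$. The map $g(x,*,y)$ from $F'\times B'$ to $B'$ pulls $\kappa_B$ back to $Mc(x)+\kappa_B(y)$. By (P1) it is induced by a map $F\times B\to B$ which gives $(M\alpha,\id)$ on $\pi_n$. The restriction $\beta$ of this map to $B$ is an equivalence. Precomposing with $\id\times\beta^{-1}$ and taking the adjoint yields $H$.
\end{proof}

\begin{lemma}\label{correct}
Let $H_1,\dots,H_m:F\to\aut(B)$ satisfy $\overline{H_j}=pe_ji$ on $\pi_nF$, and $\sum_j\overline{H_j}=0$ in all degrees. Then the map
\[\chi:E^m\to B,\qquad\chi(z_1,\dots,z_m)=\big(H_1^+(z_1)\cdots H_m^+(z_m)\big)^{-1}\big(p\mu(z_1,\dots,z_m)\big)\]
factors through $q^m$ as a map $\chi_0:(F'\times B)^m\to B$. The restriction of $\chi_0$ to the diagonal copy of $B$ is an equivalence.
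\end{lemma}

\begin{proof}
On homotopy groups, $\chi_j=pe_j-\overline{H_j^+}$. By Lemma \ref{extend}(2) this vanishes on $\pi_nF$, so $\chi_0$ exists by (P2). By Lemma \ref{extend}(3), $\chi\Delta$ induces the same homomorphism as $p$. Since $q$ is onto on homotopy groups, $\chi_0\Delta$ induces the projection $\pi_*(F'\times B)\to\pi_*B$.
\end{proof}

\begin{proposition}\label{central}
There is a map $H:F^m\to\aut(B)$ with $\ev\circ H\simeq p\mu\circ i^m$.
\end{proposition}

\begin{proof}
For $j<m$ take $H_j$ from Lemma \ref{top}, and put $H_m=(H_1\cdots H_{m-1})^{-1}$. Since $\sum_jpe_ji=pi=0$ on $\pi_nF$, Lemma \ref{correct} applies. Let $\beta$ be the self-equivalence of $B$ which it provides. For $x=(x_1,\dots,x_m)\in F^m$, with images $x_j'$ in $F'$, define
\[H_0(x)(y)=\chi_0\big((x_1',\beta^{-1}y),\dots,(x_m',\beta^{-1}y)\big).\]
This gives a map $H_0:F^m\to\aut(B)$ with $\ev\circ H_0\simeq\chi\circ i^m$. By the definition of $\chi$, we may take $H(x)=H_1^+(ix_1)\cdots H_m^+(ix_m)H_0(x)$.
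\end{proof}

\section{The proof of the theorem}

We keep our minimal counter-example, and the map $H$ of Proposition \ref{central}. We first transfer $\mu$ to the fibre and to the base.

\begin{proposition}\label{fibre}
There is a map $\nu:F^m\to F$ such that $\nu\Delta$ is an equivalence and, on homotopy groups, the kernel of $\nu_j$ contains the kernel of $e_ji$ for every $j$.
\end{proposition}

\begin{proof}
Let $Y=F^m$, and let $Y_0\to Y$ be a finite wedge of spheres representing the non-trivial elements of the kernel of $\overline H$. Let $\widetilde H$ be given by Lemma \ref{lift}, and consider
\[Y\to E,\qquad y\mapsto\widetilde H(y)^{-1}\big(\mu i^m(y)\big).\]
Its composite with $p$ is homotopic to $y\mapsto H(y)^{-1}(p\mu i^m(y))$, which is null. So it lifts to a map $\nu:F^m\to F$.

If $v\in\pi_kY$ is killed by $\overline H=p\mu i^m$, then it is killed by $\ev\circ\widetilde H$, and so $i\nu(v)=\mu i^m(v)$. Recall that $i$ is injective on homotopy groups. Taking $v$ diagonal shows that $\nu\Delta$ induces the identity. Taking $v$ in the $j$-th factor, with $e_ji(v)=0$, shows that $\nu_j(v)=0$.
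\end{proof}

\begin{proposition}\label{base}
There is a map $\omega:B^m\to B$ such that $\omega\Delta$ is an equivalence and, on homotopy groups, the image of $\omega_j$ is contained in the image of $pe_j$ for every $j$.
\end{proposition}

\begin{proof}
Let $H_j$ now be the restriction of $H$ to the $j$-th factor. Then $\overline{H_j}=pe_ji$ in all degrees, and $\sum_j\overline{H_j}=pi=0$. Apply Lemma \ref{correct}, and let $\omega$ be the restriction of $\chi_0$ to $B^m$. Then $\omega\Delta$ is an equivalence. As $q$ is onto on homotopy groups, the image of $\omega_j$ lies in that of $\chi_j=pe_j-\overline{H_j^+}$. By Lemma \ref{extend}(1), the latter lies in the image of $pe_j$.
\end{proof}

Among the indecomposable factors chosen for $F$ and $B$, let $X$ be one of largest order. Thus $|E_j|\leq|X|$ for all $j$. Write $E^{(j)}=\prod_{l\neq j}E_l$. If $E_j\simeq X$, then $E^{(j)}$ is equivalent to the product of the chosen factors with one copy of $X$ left out. There are two cases.

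\medskip
\emph{First case: $F=X\times F_1$.} Apply Lemma \ref{fitting} to the composite
\[X^m\to F^m\xrightarrow{\nu}F\to X.\]
For some $j$, the map $\nu_j$ is injective on $\pi_*X$. By Proposition \ref{fibre}, $X\to F\to E\to E_j$ is injective on homotopy groups. It is therefore an equivalence, by the maximality of $|X|$. In particular $E^{(j)}\simeq F_1\times B$.

Let $F_2$ be the fibre of $F\to E_j$. Its homotopy groups form a complement to $\pi_*X$ in $\pi_*F$, so $F_2\to F\to F_1$ is an equivalence. But $F_2$ is also the fibre of the restriction of $p$ to $E^{(j)}$. By minimality, the fibration $F_2\to E^{(j)}\to B$ admits a retraction $r:E^{(j)}\to F_2$. The composite
\[F\xrightarrow{i}E=E_j\times E^{(j)}\xrightarrow{\id\times r}E_j\times F_2\]
is an equivalence, because $\pi_*F\to\pi_*E_j$ is onto and $r$ is the identity on its kernel $\pi_*F_2$. So $i$ has a left homotopy inverse, a contradiction.

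\medskip
\emph{Second case: $B=X\times B_1$.} Apply Lemma \ref{fitting} to the composite
\[X^m\to B^m\xrightarrow{\omega}B\to X.\]
By Proposition \ref{base}, some map $E_j\to E\to B\to X$ is onto on homotopy groups. It is an equivalence, again by the maximality of $|X|$. In particular $E^{(j)}\simeq F\times B_1$.

Let $E_0$ be the fibre of $E\to B\to X$. Its homotopy groups form a complement to $\pi_*E_j$ in $\pi_*E$, so $E_0\to E\to E^{(j)}$ is an equivalence. By minimality, the fibration $F\to E_0\to B_1$ admits a retraction $E_0\to F$. The composite
\[E\to E^{(j)}\simeq E_0\to F\]
is then a left homotopy inverse of $i$, which is again a contradiction.

\medskip
So there is no $\pi$-finite counter-example. By Section 3, Theorems \ref{trunc} and \ref{main} are proved. \qed

\section{Some further remarks}

\begin{enumerate}
\item The finite generation of the homotopy groups cannot be dropped, even for simply connected spaces. In \cite[\S6]{Ay} there is a non-split extension $0\to H\to G\to K\to0$ of infinite abelian groups with $G\cong H\times K$. The corresponding fibration of Eilenberg--Mac Lane spaces of degree $2$ is not trivial, although its total space is equivalent to the product.

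\item For bundles which are not principal, fibre homotopy triviality is the best possible conclusion. For example, $24$ times a generator of $\pi_3SO\cong\Z$ lies in the kernel of the $J$-homomorphism. It defines linear sphere bundles over $S^4$ which are non-trivial but fibre homotopy trivial.

\item Corollary \ref{principal} applies to frame bundles. A closed oriented smooth $d$-manifold $M$ with finite fundamental group is parallelizable if and only if its oriented frame bundle is homotopy equivalent to $M\times SO(d)$. Likewise, let $H$ be a closed connected subgroup of a compact connected Lie group $G$. Then $G\simeq H\times G/H$ if and only if $G\to G/H$ has a section.

\item Virtual nilpotence is used only to pass between the given spaces and their $\pi$-finite quotients, and we do not claim that it is the weakest possible hypothesis. This passage does need some restriction on the fundamental group. Nikolov and Segal \cite{NS}, and then Bridson \cite{Br}, found finitely generated residually finite groups with a normal subgroup which becomes a direct factor after profinite completion without being one.
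\end{enumerate}

\end{document}
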